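# Paramagnetic phases and re-entrance in the dissipative XYZ model: a rigorous approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate methods suggest that the dissipative XYZ model is paramagnetic at large anisotropy, where mean-field theory predicts a ferromagnet. We prove that this second paramagnet exists in two dimensions. For arbitrary $J_x$, $J_z$ and large $|J_y|$, the Liouvillian gap stays open and correlations decay exponentially, uniformly in the system size. This holds on the honeycomb lattice and on the square lattice with any nonzero dimerization. On the uniform square lattice it holds when $J_x$ and $J_z$ are small. On Bethe lattices of large finite degree we prove the whole sequence paramagnet, ferromagnet, paramagnet. We also show that the positive structure factor just below $J_y=J_x$, which has been read as a sign of a further transition, is of order $1/N$.

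## I. Introduction

Lattices of spins that interact coherently and decay independently are a standard setting for dissipative phase transitions [1]. Most of what is known about their phase diagrams comes from approximations or from small lattices.

The dissipative XYZ model is a central example. On the square lattice with $J_x=0.9\gamma$ and $J_z=\gamma$, mean-field theory gives a ferromagnet for all $J_y\gtrsim1.04\gamma$ [2]. Cluster mean-field theory [3] and Gutzwiller trajectories [4] find a second, highly mixed paramagnet at larger $J_y$. Huybrechts and Wouters [5] obtained the same three phases with cluster trajectories. They also proposed another transition, on the evidence of a nonzero structure factor for $J_y<0.9\gamma$. Exact simulations of small lattices suggested that the loss of order at large $J_y$ might be a crossover [6]. The strongest evidence for a true second transition comes from truncated-cumulant trajectories [7], which are again approximate.

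Existing theorems do not decide these questions. Weak-coupling arguments [8] need all couplings to be small compared with $\gamma$. The solvable family of Ref. [9] contains the Ising line $J_x=J_z=0$. Rapid mixing makes local observables stable under perturbations [10], but that allows a small nonzero order parameter, and rapid mixing itself can be unstable [11].

In this work we prove the existence of the second paramagnet in two dimensions, and of re-entrance at finite connectivity. We know of no earlier proof of either. The main tool is a norm in which the dynamics contracts even when the exchange is much faster than the decay.

Section II defines the model and Section III constructs the norm. Section IV establishes the paramagnetic phases, and Section V treats a strong field. Section VI concerns the susceptibility and the transition proposed in Ref. [5]. Section VII proves re-entrance on the Bethe lattice. Section VIII concludes and lists what remains open.

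## II. The model system

We place $N=L^d$ spins on a periodic cubic lattice with $L\ge3$, and take

$$H=\sum_{\langle i,j\rangle}u_{ij}\left(J_x\sigma^x_i\sigma^x_j+J_y\sigma^y_i\sigma^y_j+J_z\sigma^z_i\sigma^z_j\right)+h\sum_i\sigma^y_i ,\tag{1}$$

with $0\le u_{ij}\le1$. Each spin has the jump operator $\sqrt\gamma\,\sigma_i^-$. Observables evolve with $\mathcal L=\mathrm i[H,\cdot\,]+\sum_i\mathcal D_i$, where

$$\mathcal D1=0,\qquad \mathcal D\sigma^{x,y}=-\tfrac\gamma2\sigma^{x,y},\qquad \mathcal D\sigma^z=-\gamma(1+\sigma^z).\tag{2}$$

We write $J=\max(|J_x|,|J_z|)$ and define the smallest local field along $y$,

$$\Omega=\min_i\ \min_{s_j=\pm1}\Big|h+J_y\sum_{j}u_{ij}s_j\Big|.\tag{3}$$

The main example has $d=2$ and $h=0$, with $u_{ij}=1-\delta$ on a dimer covering and $u_{ij}=1$ elsewhere. Then $\Omega=\delta|J_y|$. The value $\delta=0$ is the uniform square lattice. The value $\delta=1$, with a staggered covering, is the honeycomb lattice.

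We call the model *paramagnetic* if the following hold with constants independent of $L$.

- **(P1)** The steady state is unique, and every nonzero eigenvalue of $\mathcal L$ has real part at most $-\gamma/(8d+4)$.
- **(P2)** Connected two-spin correlations in the steady state decay exponentially with distance.
- **(P3)** Steady-state expectations of local operators are analytic and bounded in a fixed complex neighbourhood of the couplings and of the three components of a uniform field.

We use the Lieb–Robinson bound for finite-range Lindbladians on graphs of bounded degree [12,13] in two forms. First, the evolution of a local operator converges in norm as the interaction is extended to the whole graph. Second, starting from a product state, connected correlations at distance $D$ are at most $C_\kappa e^{v_\kappa t-\kappa D}$ for every $\kappa>0$.

Unless marked otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

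## III. Operator supports and the weighted norm

Choose an inner product on $2\times2$ matrices such that $\pi(A)=\langle1,A\rangle$ is a state, and extend it to the lattice as a tensor product. In this section norms and adjoints refer to that inner product.

Let $q_i$ project onto the orthogonal complement of $1$ at site $i$, and put $Q=\sum_iq_i$. Every operator has an orthogonal decomposition $O=\sum_SO_S$, where $q_iO_S=O_S$ for $i\in S$ and $q_iO_S=0$ otherwise.

A *local term* at $i$ is a linear map on operators that annihilates $1$ and acts only in a ball $B_i$ of radius at most $C$ around $i$. Distances are taken in the maximum norm.

### A. The weight

Noise damps $O_S$ at a rate proportional to $|S|$. This motivates norms with weights exponential in $|S|$, as in Ref. [14]. Spontaneous decay, however, can delete a factor $\sigma^z$ anywhere on the lattice. We therefore need a weight that penalizes isolated sites strongly and barely changes under local moves.

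Fix a site $o$ and an integer $\ell\ge1$. Let $\square_m=\{0,\dots,m-1\}^d$ modulo $L$, and define

$$\nu_m(S)=\frac{|(S\cup\{o\})+\square_m|}{|\square_m|}-1,\qquad \log_2w(S)=(d+1)\sum_{k\ge0}\nu_{2^k\ell}(S).\tag{4}$$

The sum is finite because $\nu_m=0$ for $m\ge L$. Put

$$\|O\|_w^2=\sum_{S\ne\emptyset}w(S)\|O_S\|^2.$$

The weight increases with $S$. Adding a site at distance $D$ from $S\cup\{o\}$ raises $\nu_m$ by at most $\min(1,dD/m)$. Summing over scales gives

$$w(S\cup B_i)\le(1+C/\ell)\,w(S)\quad\text{if }S\cap B_i\ne\emptyset,\tag{5}$$

$$w(S)\le(2+D)^{C|S|}\quad\text{if $S$ lies within distance $D$ of $o$}.\tag{6}$$

The increase of $\nu_m$ is exactly $1$ when $m\le D$, so the added site multiplies $w$ by at least $\max\{1,(D/\ell)^{d+1}\}$. Summing over its position gives

$$\sum_i\frac{w(S)}{w(S\cup B_i)}\le C\ell^d(|S|+1).\tag{7}$$

### B. Contraction

**Lemma 1.** Let $\dot O=\sum_i(k_i+v_i+a_i)O$, with local terms that depend continuously on time. Let $K\ge g>0$ and $\epsilon\le\epsilon_0:=c\,g\,(g/K)^{d/2}$. Assume:

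1. $k_i^\dagger1=0$, $\|k_i\|\le K$, and the Hermitian part of $\sum_ik_i$ is at most $-gQ$;
2. $\|v_i\|\le\epsilon$;
3. $\|a_i\|\le K$, and $\|\int_s^ta_i\|\le\epsilon/K$ for all $s,t$.

Let $O(0)$ be supported on $n\ge1$ sites within distance $D$ of $o$. Put $\Lambda=(2+D)^{Cn}\|O(0)\|$ and $\ell=\lceil CK/g\rceil$. Then

$$\|O(t)\|_w\le\Lambda e^{-gt/2},\qquad \Big|\frac d{dt}\pi(O(t))\Big|\le K\ell^{d/2}\Lambda e^{-gt/2},\tag{8}$$

$$|\pi(O(t))-\pi(O(0))|\le\Lambda\,\epsilon/\epsilon_0 .\tag{9}$$

*Proof.* **Step 1: the case $a_i=0$.** Let $W$ multiply $O_S$ by $\sqrt{w(S)}$, and set $\psi=W(O-O_\emptyset)$. Then $\|\psi\|=\|O\|_w$ and

$$\frac12\frac d{dt}\|\psi\|^2=\mathrm{Re}\sum_i\langle\psi,W(k_i+v_i)W^{-1}\psi\rangle .$$

Let $Q_i$ project onto supports that meet $B_i$, so that $\sum_iQ_i\le CQ$. Our assumptions give $v_i=v_iQ_i$ and $k_i=Q_ik_iQ_i$.

Let $G_i$ multiply $O_S$ by $[w(S)/w(S\cup B_i)]^{1/2}$. The denominator depends only on $S\setminus B_i$. Conjugating a local term at $i$ by $W$ is therefore the same as conjugating it by $G_i$. By (5), $G_i^{\pm1}=1+O(1/\ell)$ on the range of $Q_i$. Hence

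$$|\langle\psi,(Wk_iW^{-1}-k_i)\psi\rangle|\le\frac{CK}\ell\|Q_i\psi\|^2,$$

$$|\langle\psi,Wv_iW^{-1}\psi\rangle|\le C\epsilon\,\|G_i\psi\|\,\|Q_i\psi\|.$$

Since $\psi_\emptyset=0$, Eq. (7) gives $\sum_i\|G_i\psi\|^2\le C\ell^d\langle\psi,Q\psi\rangle$. The Cauchy–Schwarz inequality then yields

$$\frac12\frac d{dt}\|\psi\|^2\le\Big(-g+\frac{CK}\ell+C\epsilon\ell^{d/2}\Big)\langle\psi,Q\psi\rangle .$$

The choices of $\ell$ and $\epsilon_0$ make each positive term at most $g/4$. Together with (6) this proves the first bound in (8).

The terms $k_i$ do not change $\pi(O)$. The number $\langle1,v_iO\rangle$ involves only nonempty sets $S\subset B_i$, and each such set lies in at most $C$ balls. Using Cauchy–Schwarz, (5), and (7) with $S=\emptyset$, we get

$$\Big|\sum_i\langle1,v_iO\rangle\Big|\le C\ell^{d/2}\max_i\|v_i\|\;\|O\|_w .\tag{10}$$

This proves the second bound in (8). Integrating it gives (9).

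**Step 2: averaging.** Fix a final time $T$ and put $b_i(t)=-\int_t^Ta_i$, so that $\|b_i\|\le\epsilon/K\le1/2$. Divide the balls into at most $C$ layers of mutually disjoint balls. Let $\mathcal S(t)=\prod_i(1+b_i(t))$, ordered by layer.

When a local term is conjugated by $\mathcal S$, all but at most $C$ factors cancel. The result is again a local term, changed by a relative amount at most $C\epsilon/K$. For the same reason $\mathcal S^{-1}\dot{\mathcal S}$ equals $\sum_ia_i$ plus local terms of norm at most $C\epsilon$. Thus $O'=\mathcal S^{-1}O$ obeys

$$\dot O'=\sum_i(k_i+v_i')O',\qquad\|v_i'\|\le C\epsilon .$$

The operator $O'(0)$ lives on at most $Cn$ sites within distance $D+C$ of $o$. It differs from $O(0)$ by at most $C^n(\epsilon/K)\|O(0)\|$. Moreover $O'(T)=O(T)$.

Step 1, with a smaller $c$, now gives (9) and the first bound in (8) at time $T$, with constants independent of $T$. The second bound in (8) follows from (10) applied to $v_i+a_i$. ∎

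### C. A criterion for paramagnetism

**Lemma 2.** Suppose that $\mathcal L=\mathcal H_0+\sum_i(k_i^0-n_i+v_i+a_i)$, where:

- $\mathcal H_0=\mathrm i[H_0,\cdot\,]$, and $H_0$ is a sum of commuting site and bond terms, of any size, whose commutator maps are anti-Hermitian;
- the $k_i^0$ are anti-Hermitian local terms with $\|k_i^0\|+\gamma\le K$;
- $n_i$ acts on site $i$, and $\frac\gamma2q_i\le n_i\le\gamma q_i$;
- the local terms $v_i$ and $a_i(t)=e^{-t\mathcal H_0}a_ie^{t\mathcal H_0}$ satisfy conditions 2 and 3 of Lemma 1, with $g=\gamma/(4d+2)$ and $\epsilon\le\epsilon_0/2$.

Then the model is paramagnetic.

*Proof.* Consider $O(t)=e^{-t\mathcal H_0}e^{t\mathcal L}O$. The map $e^{t\mathcal H_0}$ is a product of commuting local unitaries that fix $1$. It preserves $\pi$. Conjugation by it preserves the norm of a local term and enlarges its radius by at most one.

We must check the damping. The projectors $q_j(t)=e^{-t\mathcal H_0}q_je^{t\mathcal H_0}$ commute with one another. An operator that is trivial on $i$ and its neighbours stays trivial at $i$ under $e^{-t\mathcal H_0}$. Hence $q_i\le\sum_jq_j(t)$, with $j$ running over those $2d+1$ sites. Summing over $i$ gives

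$$\sum_je^{-t\mathcal H_0}n_je^{t\mathcal H_0}\ge gQ .$$

So Lemma 1 applies.

For (P1), note that $\|\cdot\|_w$ is a norm on the finite-dimensional space of operators modulo $1$. By (8), every eigenvalue of $\mathcal L$ on that space has real part at most $-g/2$. In particular $e^{t\mathcal L}O\to\langle O\rangle1$, where $\langle O\rangle$ is the steady-state expectation.

For (P2) we argue as in Ref. [12]. Take two spins at distance $D$. By (8), their steady-state correlation differs from its value at time $t$, started from $\pi$, by $O(D^Ce^{-gt/2})$. The latter value is at most $C_1e^{v_1t-D}$. Choosing $t=D/(2v_1)$ gives exponential decay.

For (P3), include small complex changes of the parameters in $v_i$. Lemma 1 allows this, since it requires no positivity. The function $\pi(e^{t\mathcal L}O)$ is entire in the parameters. By (8) and (9) it converges uniformly, in a neighbourhood independent of $L$, to a limit bounded by $2\Lambda$. The limit is therefore analytic. ∎

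## IV. Steady-state spin structure factor

Ferromagnetic order is measured by

$$S^{\alpha\alpha}=\frac1{N(N-1)}\sum_{i\ne j}\langle\sigma^\alpha_i\sigma^\alpha_j\rangle,\qquad\alpha=x,y.$$

At $h=0$, uniqueness and the $\mathbb Z_2$ symmetry give $\langle\sigma_i^{x,y}\rangle=0$. Property (P2) then implies $S^{\alpha\alpha}=O(1/N)$. The same bound holds at every wave vector, which also excludes antiferromagnetic and spin-density-wave order.

**Theorem 1.** The model is paramagnetic in each of the following regions.

- **(a)** $\Omega\ge C\gamma\,(1+J/\gamma)^{1+d/2}$.
- **(b)** $J\le c\gamma$, with $J_y$ and $h$ arbitrary.
- **(c)** $h=0$ and $|J_y-J_x|\le c\gamma\,(1+|J_x|/\gamma)^{-3d/2}$, with $J_z$ arbitrary.

In region (a), at fixed $J$ and $\gamma$, every fixed nontrivial Pauli string has expectation $O(1/\Omega)$, uniformly in $L$.

For the honeycomb and dimerized square lattices, (a) reads

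$$|J_y|\ \ge\ \frac{C(\gamma+J)^2}{\delta\,\gamma}.\tag{11}$$

This includes $J_x=0.9\gamma$, $J_z=\gamma$ for every $\delta>0$. Mean-field theory predicts a ferromagnet at large positive $J_y$ whenever $J_x<J_z$, so it fails on an unbounded region.

*Proof of (a).* Take the Pauli matrices to be orthonormal, so that $\pi$ is the fully mixed state. Write $\mathcal D_i=-n_i+a_i$. Here $n_i$ has eigenvalues $0,\frac\gamma2,\frac\gamma2,\gamma$ on $1,\sigma^x,\sigma^y,\sigma^z$. The map $a_i$ sends $\sigma_i^z$ to $-\gamma1$ and annihilates the other three. Put the $J_y$ and $h$ terms in $H_0$ and the other couplings in $k_i^0$. Then $K=C(\gamma+J)$ and $v_i=0$.

Let $|s\rangle$ be the $\sigma^y$ product basis, with $H_0$ energies $E_s$. Let $s^i$ be $s$ with spin $i$ reversed, and choose phases so that $\sigma_i^z|s\rangle=|s^i\rangle$. The map $a_i$ annihilates $|s\rangle\langle s'|$ if $s_i=s_i'$. Otherwise

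$$a_i(t)|s\rangle\langle s'|=-\frac\gamma2\Big(e^{\mathrm it(E_s-E_{s^i})}|s^i\rangle\langle s'|+e^{-\mathrm it(E_{s'}-E_{s'^i})}|s\rangle\langle s'^i|\Big).$$

Both frequencies have modulus at least $2\Omega$. Each of the two terms sends distinct basis operators to distinct basis operators. Hence every time integral of $a_i(t)$ has norm at most $\gamma/\Omega$.

We may thus take $\epsilon=K\gamma/\Omega$, and condition (a) ensures $\epsilon\le\epsilon_0/2$. The statement on Pauli strings is (9).

*Proof of (b).* Keep the Pauli basis orthogonal, but give $\sigma^x$ and $\sigma^z$ the length $\lambda\ge1$. Use the same $H_0$. Its commutators preserve the set of sites carrying $\sigma^x$ or $\sigma^z$, so they remain anti-Hermitian. This exploits the triangular structure of the Ising line found in Ref. [9].

The map $\sigma^z\mapsto-\gamma1$ now has norm $\gamma/\lambda$, and the $J_x$ and $J_z$ terms have norm at most $C\lambda^2J$. Put all of these in $v_i$, so that $K=\gamma$ and $a_i=0$. Choose $\lambda$ large and then $J/\gamma$ small.

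*Proof of (c).* Let $\pi$ be diagonal in $\sigma^z$, with spin-up probability $0<p\le1/2$, and take $\langle A,B\rangle=\pi(A^\dagger B)$. The operators $1$, $\sigma^\pm$ and $e=\sigma^+\sigma^--p$ are orthogonal, with

$$\|e\|^2=p(1-p),\qquad\mathcal De=-\gamma e-\gamma p .$$

So $\mathcal D_i$ equals an admissible $-n_i$ plus a term of norm at most $\gamma\sqrt{2p}$.

Put the $J_z$ terms in $H_0$ and the terms $J_x(\sigma^x\sigma^x+\sigma^y\sigma^y)$ in $k_i^0$. Both commute with the density matrix of $\pi$, so their commutators are anti-Hermitian, and $K=C(\gamma+|J_x|)$. The remaining commutator, with $(J_y-J_x)\sigma^y\sigma^y$, has norm at most $C|J_y-J_x|/p$.

Put this commutator and the term of norm $\gamma\sqrt{2p}$ in $v_i$. Choosing $p=c(\epsilon_0/\gamma)^2$ and $|J_y-J_x|\le cp\,\epsilon_0$ completes the proof. ∎

The uniform square lattice, where $\Omega=0$, does behave differently. Take $J_x=J_z=h=0$, which lies in region (b). The values $s$ of $\sigma^y$ on the four neighbours of a site then flip independently at rate $\gamma/4$. Let $x(s)$ and $z(s)$ be the conditional expectations of $\sigma^x$ and $\sigma^z$ at that site, and put $\Sigma=\sum_js_j$. Stationarity gives

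$$0=2J_y\Sigma z-\tfrac\gamma2x+\tfrac\gamma4\sum_j[x(s^j)-x(s)],$$

$$0=-2J_y\Sigma x-\gamma(1+z)+\tfrac\gamma4\sum_j[z(s^j)-z(s)].$$

As $|J_y|\to\infty$, the first equation forces $z\to0$ when $\Sigma\ne0$. The second then gives $z\to-1/2$ when $\Sigma=0$, which has probability $3/8$. Therefore

$$\langle\sigma_i^z\rangle\to-\tfrac3{16}.\tag{12}$$

This paramagnet stays polarized, whereas the one in region (a) becomes fully mixed.

## V. An applied magnetic field

Reference [5] derived from mean-field theory that a strong field removes the magnetization. Since $\Omega\ge|h|-2d|J_y|$, Theorem 1(a) covers large $|h|$ for all couplings, including on the uniform square lattice. All fixed nontrivial Pauli strings then have expectation $O(1/h)$.

Three stationarity conditions now fix the leading terms.

- $\langle\mathcal L\sigma_i^z\rangle=0$ gives $2h\langle\sigma_i^x\rangle=-\gamma+O(1/h)$.
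- $\langle\mathcal L(\sigma_i^y\sigma_j^x)\rangle=0$ gives $\langle\sigma_i^y\sigma_j^z\rangle=O(h^{-2})$ for neighbours $i,j$.
- $\langle\mathcal L\sigma_i^x\rangle=0$ then gives $2h\langle\sigma_i^z\rangle=\frac\gamma2\langle\sigma_i^x\rangle+O(h^{-2})$.

Hence, uniformly in $L$,

$$\langle\sigma_i^x\rangle=-\frac\gamma{2h}+O(h^{-2}),\qquad\langle\sigma_i^z\rangle=-\frac{\gamma^2}{8h^2}+O(h^{-3}).\tag{13}$$

The mean-field asymptotics of Ref. [5] for these two components are therefore exact.

## VI. Susceptibility

By (P3) and Cauchy's estimate, the susceptibility tensor is bounded uniformly in $L$ in all three regions of Theorem 1. Region (c) thus excludes a transition at $J_y=J_x$ and in an interval around it. We can also account for the positive structure factor found just below that point.

**Theorem 2.** On the uniform square lattice, let $J_x=0.9\gamma$, $J_z=\gamma$, $h=0$ and $J_y=J_x+\Delta$. For small $\Delta$, uniformly in $L$,

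$$(N-1)\,S^{xx}=-\kappa_L\,\frac\Delta\gamma+O\!\left(\frac{\Delta^2}{\gamma^2}\right),\qquad1.8<\kappa_L<5.3 .\tag{14}$$

*Proof.* We first control the remainder. In a fixed complex disc of values of $\Delta$, the proof of (P3) bounds $\langle\sigma_i^x\sigma_j^x\rangle$ by a power of the distance. On the real diameter, (P2) makes it exponentially small. By the two-constants theorem, an analytic function bounded by $M$ in a disc and by $m\le M$ on a diameter is bounded by $m^\theta M^{1-\theta}$ in the disc of half the radius, with an absolute $\theta>0$. So $(N-1)S^{xx}$ is bounded there uniformly in $L$, and Cauchy's estimate gives the remainder.

For the linear term we use first-order perturbation theory, as in Ref. [15]. Let $|0\rangle$ be the all-down state and $|ij\rangle$ the state with spins $i,j$ raised. Put

$$|b\rangle=\sum_{\langle i,j\rangle}|ij\rangle,\qquad|\Phi\rangle=\sum_{i<j}|ij\rangle .$$

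Let $H'$ be $H$ at $\Delta=0$, minus the energy of $|0\rangle$. The first-order correction to the steady state is $\Delta(|\varphi\rangle\langle0|+\text{h.c.})$, where $(H'-\mathrm i\gamma)|\varphi\rangle=|b\rangle$.

The isotropic part of $H'$ annihilates $|\Phi\rangle$. Counting antiparallel bonds in the remaining part gives $H'|\Phi\rangle=0.1\gamma(-16|\Phi\rangle+4|b\rangle)$. Therefore

$$\langle\Phi|\varphi\rangle=-\frac{2N}\gamma\,\frac{1-\xi}{1.6+\mathrm i},\qquad\xi=\frac{0.4\gamma\langle b|\varphi\rangle}{2N}.$$

Since $\|b\|^2=2N$ and $\|(H'-\mathrm i\gamma)^{-1}\|\le1/\gamma$, we have $|\xi|\le0.4$. To first order, $\sum_{i\ne j}\langle\sigma_i^x\sigma_j^x\rangle=4\Delta\,\mathrm{Re}\langle\Phi|\varphi\rangle$. Thus $\kappa_L=8\,\mathrm{Re}[(1-\xi)/(1.6+\mathrm i)]$, which lies in the stated range. ∎

The structure factor is positive just below $J_y=0.9\gamma$, as Ref. [5] observed, but it vanishes there as $1/N$.

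## VII. Re-entrance on the Bethe lattice

Now take the infinite tree of degree $Z$, with $u_{ij}=1$ and $h=0$. Write $\tilde J_\alpha=ZJ_\alpha$ and $\tilde J=ZJ$. Let $\vec M(t)$ be the magnetization, starting from the state fully polarized along $+y$. In this section $c$ and $C$ are absolute constants.

**Theorem 3.** Fix $\tilde J_x<\tilde J_z$ and a value $\tilde J_*$ above the mean-field threshold,

$$\tilde J_*>\tilde J_z+\frac{\gamma^2}{16(\tilde J_z-\tilde J_x)} .$$

For all sufficiently large $Z$ the following hold.

- **(a)** At $J_y=J_x$, $M_y(t)\to0$.
- **(b)** At $J_y=\tilde J_*/Z$, $\liminf_{t\to\infty}M_y(t)>0$, and there are two steady states with opposite nonzero $M_y$.
- **(c)** For $|J_y|\ge Z\gamma$, $M_y(t)\to0$ exponentially.
- **(d)** If also $\tilde J\le c\gamma$, then both for $|J_y|\le c\gamma/Z$ and for $|J_y|\ge Z\gamma$ there is a unique steady state, and it attracts every initial state.

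### A. The first paramagnet and the ferromagnet

The state is invariant under all symmetries of the tree. Put $a=2(\tilde J_y-\tilde J_z)$ and $b=2(\tilde J_z-\tilde J_x)$. For neighbours $i,j$ we have exactly

$$\begin{aligned}\dot M_x&=-\tfrac\gamma2M_x+a\langle\sigma_i^y\sigma_j^z\rangle,\\ \dot M_y&=-\tfrac\gamma2M_y+b\langle\sigma_i^x\sigma_j^z\rangle,\\ \dot M_z&=-\gamma(1+M_z)-(a+b)\langle\sigma_i^x\sigma_j^y\rangle .\end{aligned}\tag{15}$$

At $J_y=J_x$ we have $a+b=0$, so $M_z\to-1$. This proves (a).

For (b) we adapt a correlation bound for classical processes on trees [16]. Fix $t$ and a unit vector $\vec n$. Let $G(r)$ be the covariance of $\vec n\cdot\vec\sigma$ at distance $r$, and let $A_r$ be the matrix that connects sites at distance $r$.

The covariance matrix $G=\sum_rG(r)A_r$ is positive, and the series converges in norm by the Lieb–Robinson bound. Each $A_r$ is a polynomial in $A_1$, so $G$ commutes with $A_1$. Hence $\pm A_1G\le\|A_1\|G$. Taking a diagonal entry and using $\|A_1\|=2\sqrt{Z-1}$ [17] gives

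$$|G(1)|\le2/\sqrt Z\quad\text{for all }t.$$

The covariance of $\sigma_i^\alpha$ and $\sigma_j^\beta$ is symmetric in $\alpha,\beta$, so it obeys the same bound. Thus (15) is the mean-field equation with an error $O(Z^{-1/2})$, uniformly in time.

To analyse the mean-field equation, note that $\Gamma=\sqrt{ab}>\gamma/2$ by assumption. Define

$$U=\sqrt aM_y-\sqrt bM_x,\qquad V=\sqrt aM_y+\sqrt bM_x,\qquad\zeta=M_z+\frac\gamma{2\Gamma}.$$

Put $k=(a+b)/(4\Gamma)$, and define $U_*>0$ by $kU_*^2=\gamma(1-\gamma/(2\Gamma))$. The equation becomes

$$\dot U=-\Gamma\zeta U,\qquad\dot V=(\Gamma\zeta-\gamma)V,\qquad\dot\zeta=-\gamma\zeta+k(U^2-U_*^2-V^2).$$

On $U>0$ the function

$$F=(\Gamma/k)\zeta^2+U^2+V^2-2U_*^2\ln U$$

has compact sublevel sets, and $\dot F=-2\gamma[(\Gamma/k)\zeta^2+V^2]$. Our initial state has $U>0$. By LaSalle's principle its mean-field trajectory converges to $(U,V,\zeta)=(U_*,0,0)$, where $M_y>0$.

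This point is linearly stable, with characteristic polynomial $(\lambda+\gamma)(\lambda^2+\gamma\lambda+2\Gamma kU_*^2)$. For large $Z$, Gronwall's inequality brings the exact trajectory into a small neighbourhood of it. A quadratic Lyapunov function of the linearization then keeps it there for all later times.

Any weak limit point of the time-averaged state is a steady state with $M_y>0$. The $\mathbb Z_2$ symmetry gives the second one. This proves (b).

### B. The second paramagnet

Let $|J_y|\ge Z\gamma$. The proof quantifies the dephasing by neighbouring spins that appears in the cluster analysis of Ref. [3].

Restrict the $J_x$ and $J_z$ terms to a finite ball, so that an evolving local operator stays in a finite region. All estimates will be independent of the ball. They pass to the infinite tree by the Lieb–Robinson bound.

Write $s_j=\sigma_j^y$ and $\tau^\pm=(\sigma^z\pm\mathrm i\sigma^x)/2$. Then

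$$[\sigma^y,\tau^\pm]=\pm2\tau^\pm,\qquad\mathcal D\tau^\pm=-\tfrac{3\gamma}4\tau^\pm-\tfrac\gamma4\tau^\mp-\tfrac\gamma2 .$$

We represent the evolving operator as a sum of terms

$$f(s)\prod_{i\in A}\tau_i^{\eta_i},\tag{16}$$

one for each label $(A,\eta,B)$. Here $\eta_i=\pm$, and $\partial A$ denotes the outer boundary of $A$. The set $B$ is disjoint from $A\cup\partial A$, and $f$ depends only on the spins in $\partial A\cup B$. The representation is redundant, so we specify below how each part of $\mathcal L$ acts on labels.

**Dephasing.** On $j\in\partial A$, the $J_y$ terms and $\mathcal D_j$ act on the variable $s_j$ of $f$ by the matrix

$$-\frac\gamma4+\begin{pmatrix}\mathrm i\omega_j&\gamma/4\\ \gamma/4&-\mathrm i\omega_j\end{pmatrix},\qquad\omega_j=2J_y\sum_{i\in A,\ i\sim j}\eta_i .$$

If $\omega_j\ne0$, its eigenvalues are $-\gamma/4\pm\mathrm i\omega_j'$, where $\omega_j'=\omega_j\sqrt{1-\gamma^2/(16\omega_j^2)}$. It is diagonalized by

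$$R_j=\begin{pmatrix}1&\mathrm i\theta_j\\-\mathrm i\theta_j&1\end{pmatrix},\qquad\theta_j=\frac\gamma{4(\omega_j+\omega_j')}.$$

Since $|\theta_j|\le1/(8Z)$, we have $\|R_j^{\pm1}\|\le e^{1/Z}$ in the supremum norm. If $\omega_j=0$, the matrix generates a contraction and we put $R_j=1$.

Give the term (16) the size

$$\mu^{|A|}\,e^{\beta|B|/Z}\,\Big\|\prod_{j\in\partial A}R_j^{-1}f\Big\|_\infty,\qquad\mu>0,\quad1\le\beta\le2 .$$

Let $\mathcal N$ be the sum of the sizes of all terms except the constant one, $A=B=\emptyset$.

At least $(Z-3)|A|$ sites have $\omega_j\ne0$. To see this, root the tree. The sites of $A$ have at least $(Z-1)|A|$ children. At most $|A|$ of these lie in $A$, and at most $|A|$ are parents of sites in $A$. The rest have exactly one neighbour in $A$. Together with the terms $-\frac{3\gamma}4\tau^\pm$, this damps the size at rate at least $\gamma Z|A|/4$.

**Decay on $B$.** For $j\in B$ we have $\mathcal D_jf=\frac\gamma2(E_jf-f)$, where $E_j$ averages over $s_j$. Assign $E_jf$ to the label with $B\setminus\{j\}$. The net damping rate per site of $B$ is at least $\frac\gamma2(1-e^{-\beta/Z})\ge\gamma/(4Z)$.

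**The remaining terms.** Each remaining term alters $(A,\eta)$ at one site or at two adjacent sites. It produces a bounded number of terms of the form (16). If the new set is $A'$, assign

$$B'=(A\cup\partial A\cup B)\setminus(A'\cup\partial A').$$

Then $|B'|\le|B|+2Z$. Only the matrices $R_j$ on the altered sites and their neighbours change. Both effects cost at most a factor $C$.

The rest of $\mathcal D_i$ on $A$ therefore contributes a growth rate at most $C\gamma(1+1/\mu)|A|$.

A commutator with a $J_x$ or $J_z$ bond has strength at most $C\tilde J/Z$, and it switches the membership in $A$ of both endpoints. The bonds that act nontrivially are counted as follows.

| Endpoints in $A$ | Number of bonds, at most | Factor from $\mu$ |
|---|---|---|
| two | $\lvert A\rvert$ | $\mu^{-2}$ |
| one | $Z\lvert A\rvert$ | $1$ |
| none | $Z(Z\lvert A\rvert+\lvert B\rvert)$ | $\mu^2$ |

Allow $\mu$ and $\beta$ to depend on time. By the triangle inequality, each term contributes to the upper right derivative of $\mathcal N$ at most its size times

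$$|A|\left[\frac{\dot\mu}\mu-\frac{\gamma Z}4+C\Big(\gamma+\frac\gamma\mu+\frac{\tilde J}{Z\mu^2}+\tilde J+Z\tilde J\mu^2\Big)\right]+\frac{|B|}Z\left[\dot\beta-\frac\gamma4+CZ\tilde J\mu^2\right].\tag{17}$$

*Proof of (c).* Take $\mu=Z^{-3/4}$ and $\beta=2$. For large $Z$ the two brackets are at most $-\gamma Z/8$ and $-\gamma/8$. Hence

$$\mathcal N(t)\le e^{-\gamma t/(8Z)}\,\mathcal N(0).$$

In the states polarized along $\pm y$, terms with $A\ne\emptyset$ have zero expectation, and the constant term is the same in both. Applied to $\sigma_i^y$, the difference between the two expectations is $2M_y(t)$. So $|M_y(t)|\le\mathcal N(t)$. ∎

*Proof of (d).* For $|J_y|\ge Z\gamma$, use the same $\mu$ and $\beta$ until shortly before a final time $T$. During a last interval of fixed length, raise $\mu$ to $e$ at the rate $\dot\mu/\mu=\gamma Z/8$, and set $\dot\beta=-CZ\tilde J\mu^2$.

The total drop of $\beta$ is at most $4e^2C\tilde J/\gamma$, which is below $1$ for $\tilde J\le c\gamma$. Both brackets in (17) stay negative for small $c$ and large $Z$.

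Since $|\partial A|\le Z|A|$, at $\mu=e$ the size of each term dominates its operator norm. So every local operator approaches a multiple of $1$ exponentially fast in operator norm. This gives uniqueness and attraction.

For $|J_y|\le c\gamma/Z$ we use a standard weak-coupling argument. Expand in strings of $\sigma^+$, $\sigma^-$ and $\sigma^+\sigma^-$, and sum the absolute values of the coefficients of the nonempty strings. A string of length $n$ is an eigenoperator of the dissipator, with decay rate at least $\gamma n/2$. The Hamiltonian contributes a growth rate at most $CZn\max_\alpha|J_\alpha|\le\gamma n/4$. The sum therefore decays exponentially, and it dominates the operator norm. ∎

## VIII. Conclusions

The second paramagnet of the dissipative XYZ model exists in two dimensions, with a size-independent gap, exponential clustering and bounded susceptibility. On the honeycomb and dimerized square lattices this holds for all $J_x$ and $J_z$, above the threshold (11). On Bethe lattices of large degree, order appears and then disappears completely as $J_y$ grows, so the re-entrance there is not a crossover. On the uniform square lattice there is no transition at or near $J_y=J_x$, and the positive structure factor just below that point is a $1/N$ effect.

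Three questions remain open.

1. The uniform square lattice at large $J_y$ is covered only for small $J_x$ and $J_z$. The values $J_x=0.9\gamma$, $J_z=\gamma$ require a dimerization, which may be as small as order $\gamma/|J_y|$.
2. We have proved ferromagnetic order on trees, and not in two dimensions.
3. We have not evaluated the constants, and a transition further below $J_y=0.9\gamma$ is not excluded.

## References

[1] R. Fazio, J. Keeling, L. Mazza and M. Schirò, arXiv:2409.10300.

[2] T. E. Lee, S. Gopalakrishnan and M. D. Lukin, Phys. Rev. Lett. **110**, 257204 (2013).

[3] J. Jin, A. Biella, O. Viyuela, L. Mazza, J. Keeling, R. Fazio and D. Rossini, Phys. Rev. X **6**, 031011 (2016).

[4] W. Casteels, R. M. Wilson and M. Wouters, arXiv:1709.00693.

[5] D. Huybrechts and M. Wouters, arXiv:1812.00643.

[6] R. Rota, F. Minganti, A. Biella and C. Ciuti, arXiv:1712.02716.

[7] W. Verstraelen, D. Huybrechts, T. Roscilde and M. Wouters, arXiv:2209.13377.

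[8] A. W. Majewski and B. Zegarlinski, Math. Phys. Electron. J. **1** (1995).

[9] M. Foss-Feig, J. T. Young, V. V. Albert, A. V. Gorshkov and M. F. Maghrebi, arXiv:1703.04626.

[10] T. S. Cubitt, A. Lucia, S. Michalakis and D. Pérez-García, Commun. Math. Phys. **337**, 1275 (2015).

[11] J. A. Montañà-López, B. Roos, S. Stengele, Á. Capel and R. Trivedi, arXiv:2609.36016.

[12] D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010).

[13] B. Nachtergaele, A. Vershynina and V. A. Zagrebnov, Contemp. Math. **552**, 161 (2011).

[14] A. Angrisani, R. Puig, Y. Teng and Z. Holmes, arXiv:2609.40174.

[15] D. Huybrechts and T. Roscilde, arXiv:2402.16824.

[16] Á. Backhausz, B. Szegedy and B. Virág, arXiv:1305.6784.

[17] H. Kesten, Trans. Amer. Math. Soc. **92**, 336 (1959).
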